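# FRIEDEL OSCILLATIONS AROUND SCATTERERS OF ARBITRARY SHAPE IN LUTTINGER LIQUIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state density profile far from a weak scatterer of arbitrary shape in a spinless Luttinger liquid. For every interaction constant $0<g<1$ we prove that the Friedel oscillation decays as $x^{-g}$, provided the $2k_F$ backscattering amplitude does not vanish. Well beyond the crossover length, the oscillation is that of a hard wall, up to a relative error that vanishes with the strength of the scatterer. The scatterer may be extended and asymmetric, and may contain higher harmonics. The published exact solutions cover only the integrable point scatterer with $g\le\frac12$. For $g<\frac12$ we also prove the $x^{-g}$ law for any finite array of high barriers, including a double barrier on resonance.

## 1. INTRODUCTION

Repulsion between electrons in one dimension strongly enhances the effect of a single defect. Kane and Fisher [1] found that weak backscattering grows under renormalization when the Luttinger liquid constant satisfies $g<1$, and argued that it eventually cuts the wire. The density profile shows this effect in equilibrium. Without interactions, a defect produces the Friedel oscillation

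$$\delta\rho(x)\sim\frac{\cos(2k_Fx+\eta)}{x},\tag{1}$$

with a prefactor proportional to its reflection amplitude.

Egger and Grabert [2] studied a point scatterer of strength $\lambda$ by a variational method, perturbation theory and Monte Carlo simulation. They concluded that $1/x$ is replaced by $x^{-g}$ beyond a length $x_0\sim\lambda^{-1/(1-g)}$. Leclair, Lesage and Saleur [3] solved the case $g=\frac12$. Lesage and Saleur [4] gave a form-factor expansion for $g\le\frac12$ and noted that their method fails for $g>\frac12$. Lattice models have been treated by a truncated functional renormalization group [5]. The related localization problem for a dissipative particle has been examined in large-scale simulations [6].

The exact solutions rely on the integrability of a single cosine at a single point. An extended potential destroys integrability. It also gives the charges of the associated Coulomb gas complex weights, so the standard correlation inequalities [7] fail. It is commonly assumed that the shape of the scatterer does not affect the long-distance behavior. Power counting supports this assumption near the two fixed points, but says nothing about the crossover between them.

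We prove it here for the whole repulsive range. Any sufficiently weak local scatterer with nonzero backscattering amplitude produces the $x^{-g}$ law, with nearly the full hard-wall amplitude. The precise statement is in Sec. 2.1.

The proof treats three ranges of imaginary time.

- At short times, a convergent expansion shows that the shape is forgotten. We use the recursion of Brydges and Kennedy [8]. For the pure cosine, renormalizability throughout $g<1$ was proved in [9].
- In the crossover, we need two finite-temperature partition functions. We obtain them from the series of Fendley, Lesage and Saleur [10] and a Schrödinger equation of the type found in [11].
- At long times, we prove that pinning at one temperature implies pinning in the ground state, for any scatterer.

The last step is the main new ingredient. It uses Gaussian domination and chessboard estimates [12], together with an energy–entropy argument in the spirit of [13]. Locating each phase slip by Riesz's rising-sun construction makes the argument work all the way to $g=1$.

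### 1.1 Model Hamiltonian

We use the bosonized model of [2], with the field $\phi=2\sqrt\pi\,\theta$ and a spatial lattice as cutoff. The lattice spacing and sound velocity are set to one. The sites are $|j|\le R+L$, with $R\ge1$, and

$$H=\sum_j\frac{\Pi_j^2}{2m_j}+\frac1{8\pi g}\sum_j(\phi_{j+1}-\phi_j)^2+\lambda U(\phi_{-R},\dots,\phi_R).\tag{2}$$

Here $m_j=1/4\pi g$, except that the two free ends carry half this mass. Configurations differing by a common shift of $2\pi$ are identified. The oscillating part of the density is $\rho_0\cos(2k_Fx+\phi_x)$.

The scatterer is any real finite sum

$$U=\sum_a u_a\,e^{i\,e_a\cdot\phi},\qquad e_a\in\mathbb R^{2R+1},\qquad \sigma_a=\sum_je_{aj}\in\mathbb Z .\tag{3}$$

The coefficients $u_a$ may depend continuously on $\lambda$. This allows for forward scattering, which is removed by shifting the $\phi_j$ by constants of order $\lambda$. That shift adds the usual constant phase to the oscillation, which we omit.

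The backscattering amplitude, evaluated at $\lambda=0$, is

$$b=\sum_{\sigma_a=1}u_a\exp\Big[\tfrac14\sum_{j,j'}e_{aj}e_{aj'}\langle(\phi_j-\phi_{j'})^2\rangle_0\Big].\tag{4}$$

The subscript $0$ refers to the clean wire. For a potential, $U=\sum_jV_j\cos(2k_Fj+\phi_j)$, this is $b=\frac12\sum_jV_je^{2ik_Fj}$.

By the ground state we mean any limit point, as $L\to\infty$, of the ground-state path measures of (2). Limit points exist because the excitation energy above the clean ground state is at most $2\lambda\max|U|$, and time increments obey Eq. (5) below.

### 1.2 Bounds on the generating functional

At inverse temperature $\beta$ we integrate over periodic paths, with the common zero mode ranging over one period. The partition function is $Z_\beta={\rm tr}\,e^{-\beta H}$, where tr is the trace per period.

Replacing $\dot\phi_j$ by $\dot\phi_j-h_j(t)$ in the action inserts unitary translations into the Trotter product. By Hölder's inequality, this cannot increase the trace. Hence [12]

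$$\Big\langle\exp\sum_jm_j\!\int h_j\dot\phi_j\,dt\Big\rangle\le\exp\Big[\tfrac12\sum_jm_j\!\int h_j^2\,dt\Big].\tag{5}$$

Put $q_\pm=\phi_{\pm R}$, $q=(q_++q_-)/2$ and $Q=(q_+-q_-)/2$, and write $q(f)=\int qf\,dt$. Integrating out a lead, together with half the kinetic term of $q_\pm$, gives the action $\frac12(q_\pm,K_Lq_\pm)$, where

$$K_L(\omega)=\frac{\sinh\kappa\,\tanh\kappa L}{4\pi g},\qquad 2\sinh\frac\kappa2=|\omega| .\tag{6}$$

In (5), take $h_j=\dot h$ for $j>R$ and $h_R=\dot h/2$. Given $q_+$, the exponent on the left is Gaussian, with mean $(K_Lh,q_+)$ and variance $(h,[L\omega^2/4\pi g-K_L]h)$. The exponent on the right is at most $(h,L\omega^2h)/8\pi g$. Treating the left lead in the same way, we obtain

$$\big\langle e^{q_+(f_+)+q_-(f_-)}\big\rangle\le\exp\Big[\tfrac12\sum_\pm(f_\pm,K_L^{-1}f_\pm)\Big],\qquad\int f_\pm\,dt=0 .\tag{7}$$

The same proof applies to several chains attached in parallel. Thus (7) also holds for the kernel $(1-s)K_L+sK_{L'}$, with $0\le s\le1$.

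Let $F\ge0$ be a functional of the path on a time interval $I$, invariant under the common shift by $2\pi$. Let $T_F$ be the Feynman–Kac operator for $I$ with $F$ inserted, and let $E_0$ be the ground-state energy. Define

$$\|F\|_{I,L}=e^{|I|E_0}\|T_F\|_{\rm op}=\lim_{M\to\infty}\big\langle F^{\otimes2M}\big\rangle_{\beta=2M|I|}^{1/2M},\tag{8}$$

where $F^{\otimes2M}$ is the product of $2M$ alternately reflected copies of $F$. We write $\|F\|$ for the upper limit as $L\to\infty$, and identify events with their indicators.

This norm is monotone and subadditive, satisfies $\|1\|=1$, and bounds ground-state expectations from above. For functionals on disjoint subintervals,

$$\Big\|\prod_iF_i\Big\|\le\prod_i\|F_i\|.\tag{9}$$

Since $\sinh\kappa\ge|\omega|$, Eqs. (7) and (8) give, for $f$ on $I=[0,T]$ with $\int f=0$,

$$\|q(f)\ge s\|\le e^{-s^2/2\mathcal E(f)},\qquad\mathcal E(f)=4g\sum_{m\ge1}\frac1m\Big(\int_0^Tf(t)\cos\frac{\pi mt}T\,dt\Big)^2 .\tag{10}$$

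These bounds hold for every $U$ and $\lambda$.

## 2. FRIEDEL OSCILLATIONS

We take $x>R$. The left lead is treated identically.

### 2.1 General expression

Integrating out the lead at fixed $q_+$ gives, as in [2],

$$\delta\rho(x)/\rho_0=W(x)\,{\rm Re}\big[e^{2ik_Fx}P(x)\big].\tag{11}$$

The hard-wall envelope is

$$W(x)=\exp\Big[-g\int_0^\infty\frac{1-e^{-2\kappa(x-R)}}{\sinh\kappa}\,d\omega\Big]\simeq{\rm const}\cdot x^{-g},$$

and the complex pinning function is

$$P(x)=\langle e^{iq_+(f_x)}\rangle,\qquad\hat f_x(\omega)=e^{-\kappa(x-R)} .$$

A hard wall has $|P|=1$.

**Theorem.** *Let $0<g<1$, and let $U$ be any scatterer (3) with $b\ne0$. Put $e^{i\eta}=-\bar b/|b|$ and $x_0=(\lambda|b|)^{-1/(1-g)}$. For every $\varepsilon>0$ there are $A=A(g,\varepsilon)$ and $\lambda_0=\lambda_0(g,U,\varepsilon)>0$ such that, for $0<\lambda<\lambda_0$, the limit $P_\infty=\lim_{x\to\infty}P(x)$ exists and*

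$$|P(x)-e^{i\eta}|\le\varepsilon\qquad\text{for all }x\ge Ax_0 .\tag{12}$$

The proof occupies Secs. 2.2–2.6. By a common shift of the $\phi_j$ we may assume $\eta=0$.

### 2.2 Short times: independence of the shape

For the infinite wire at inverse temperature $\beta$, let $\zeta_\beta=\langle e^{-\lambda\int U}\rangle_0$, and let $\bar q$ be the time average of $q$. The nonzero frequencies of $\phi_0$ have total variance $2g\ln(c\beta)+o(1)$, where $c=2e^{\gamma_E}/\pi$ and $\gamma_E$ is Euler's constant. The renormalized fugacity is therefore $z=\lambda|b|\beta(c\beta)^{-g}$.

**Proposition 1.** *As $\beta\to\infty$, locally uniformly in $z$,*

$$\langle e^{i\bar q}\rangle_\beta\to\mathcal P(z),\qquad\zeta_\beta^2/\zeta_{2\beta}\to\mathcal S(z).\tag{13}$$

*The limits do not depend on $U$ and are real-analytic in $z$. Their Taylor coefficients at $z=0$ are the limits of those at finite $\beta$, and are analytic in $g\in(0,1)$.*

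*Decomposition of the field.* The free propagator is $C_\omega(j,j')=2\pi g\,e^{-\kappa|j-j'|}/\sinh\kappa$. Choose a smooth even function $k\ge0$ supported in $[-1,1]$, of fixed shape and normalized by $\int k^2=2g$. Put $k_r(t)=k(t/r)/r$. Then $\int_0^\infty\hat k(r\omega)^2dr=2\pi g/|\omega|$. For $|j|,|j'|\le R$, write

$$C_\omega(j,j')=\Gamma_\omega(j,j')+\int_{r_0}^\infty\hat k(r\omega)^2\,dr .$$

The matrix $\Gamma_\omega$ is nonnegative if the last term is at most

$$\Big[\sum_{j,j'}(C_\omega^{-1})_{jj'}\Big]^{-1}=\frac{2\pi g}{\sinh\kappa+R\omega^2}.$$

This holds for a fixed large $r_0\ge1$, since $\int_u^\infty\hat k^2\le2\pi g/(1+c'u)$ for some $c'>0$. Also, $\Gamma_\omega$ is smooth on $[0,\infty)$ and integrable together with its derivatives, so $|\Gamma(t)|\le C/(1+t^2)$.

We integrate out the field at covariance rate $\dot C_r=\Gamma/r_0$ for $r<r_0$, and $\dot C_r=k_r*k_r$ for $r>r_0$. All kernels are periodized in time. We stop at $r=\alpha\beta$, where $\alpha$ is a small constant. The remaining field $\psi$ is the same on all sites. It consists of a uniform zero mode $\vartheta$ and a smooth Gaussian process whose law, as a function of $t/\beta$, is independent of $\beta$.

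*Expansion.* A cluster $X$ of order $n$ is a list of pairs $(a_i,t_i)$. It has total charge $\sigma(X)$ and diameter $d(X)$, and we put $\psi(X)=\sum_ie_{a_i}\cdot\psi(t_i)$. The logarithm of the Boltzmann factor, averaged up to scale $r$, has the Taylor series

$$V_r(\psi)=\sum_{n\ge1}\int v_{n,r}(dX)\,e^{i\psi(X)} .$$

Put $\Omega_{s,r}(X)=\frac12\int_s^r\dot C_u(X,X)\,du\ge0$. The heat equation for $e^{V_r}$ gives [8] $v_{1,r}=-\lambda u_ae^{-\Omega_{0,r}}dt$ and

$$v_{n,r}=-\frac12\sum_{n_1+n_2=n}\int_0^r\!ds\;e^{-\Omega_{s,r}(X\cup Y)}\,\dot C_s(X,Y)\,v_{n_1,s}(dX)\,v_{n_2,s}(dY).\tag{14}$$

We say that $X$ and $Y$ merge at scale $s$.

*Bounds at fixed order.* Fix an exponent $\chi\in(g,1)$. For $r\ge r_0$ define

$$w_r(X)=1_{\sigma(X)\ne0}+(d/r)^\chi,\qquad N_r(X)=\Big\|\sum_i\sigma_{a_i}k_r(\cdot-t_i)\Big\|_1 .$$

We use three facts.

1. We have $N_r\le Cn$ and $N_r\le C_n\min(1,w_r)$, since a neutral cluster gains a factor $d/r$.
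2. We have $e^{-\Omega_{s,r}}w_r\le C_n(s/r)^gw_s$. For neutral clusters this follows from $\chi>g$. For charged clusters it follows from $\dot C_u(X,X)\ge\max(0,\,2g/u-C_nd^2/u^3)$.
3. The integral of $|\dot C_s(X,Y)|$ over translations of $Y$ is at most $N_s(X)N_s(Y)$, by Young's inequality. The integrand vanishes unless $d(X\cup Y)\le d(X)+d(Y)+2s$.

Let $a_n(r)=\beta^{-1}\int w_r|v_{n,r}|$ and $z_r=|\lambda|r^{1-g}$. Because $\int|\Gamma|(1+|t|^\chi)\,dt<\infty$, we have $a_n(r_0)\le C_n|\lambda|^n$. The three facts turn (14) into

$$a_n(r)\le C_n|\lambda|^nr^{-g}+C_n\int_{r_0}^r ds\,\Big(\frac sr\Big)^g\sum_{n_1+n_2=n}a_{n_1}(s)a_{n_2}(s).$$

Induction gives

$$a_n(r)\le C_nz_r^n/r,\tag{15}$$

since the scale integral reduces to $\int_0^r(s/r)^{(n-1)(1-g)}\,ds/s$.

*Bounds at high order.* Let $\mathsf m_n(r)=\beta^{-1}\int|v_{n,r}|$, and fix an integer $n_*\ge2/(1-g)$. Counting trees in (14) gives $\mathsf m_n(r_0)\le(C|\lambda|)^n$.

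Suppose that $\beta^{-1}\int N_s|v_{n',s}|\le c_{n'}z_s^{n'}/s$ for $n'<n$. By (15), such constants exist for $n'\le n_*$. For $n>n_*$, we use $e^{-\Omega}\le1$ in (14) and find

$$\mathsf m_n(r)\le\Big[C^n+\frac{\sum c_{n_1}c_{n_2}}{n(1-g)-1}\Big]\frac{z_r^n}r .\tag{16}$$

Since $N_r\le Cn$, we may take $c_n=C^n+C\sum c_{n_1}c_{n_2}$, after enlarging $C$. This sequence grows at most geometrically. Hence the series for $V_{\alpha\beta}$ converges absolutely for $z$ in any given complex disc, provided $\alpha$ is small enough.

Write $V_{\alpha\beta}=\beta e_\beta+\tilde V(\psi)$, where $\beta e_\beta$ is the contribution of neutral clusters with $n\le n_*$ at $\psi=0$. Such clusters obey $|e^{i\psi(X)}-1|\le Cw_r(X)(1+r\max|\dot\psi|)$. Therefore

$$|\tilde V(\psi)|\le C(1+\beta\max|\dot\psi|).\tag{17}$$

The exponential of the right side has a finite Gaussian average, independent of $\beta$.

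*Convergence.* Let $r=\alpha\beta$ and $r_1=\alpha_1\beta$, with $\alpha_1\ll\alpha$. Terms containing a merger below $r_1$ obey (15) and (16), at each fixed order, with an extra factor $C_n(r_1/r)^{(1-g)/2}$. This follows by the same induction, because the scale integrals still converge when $(r_1/s)^{(1-g)/2}$ is inserted.

In the remaining terms, neutral monomers do not merge, and monomers with $|\sigma_a|\ge2$ carry an extra factor $O(r_1^{-3g})$. By (4), the unit charges at scale $s$ have total weight $\lambda|b|(c_ks)^{-g}(1+o(1))$, where $c_k$ depends only on the shape of $k$. After time is rescaled by $\beta$, these terms depend on $U$ and $\beta$ only through $z$, up to $o(1)$.

Let $\beta\to\infty$ and then $\alpha_1\to0$. It follows that $\tilde V$ has a limit independent of $U$. By (17), the averages of $e^{\tilde V}$ and $e^{i\vartheta}e^{\tilde V}$ converge uniformly on the disc.

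The integrated field has zero-frequency covariance $[r\hat k(0)^2-2\pi g|j-j'|]/\beta$. Its contribution to $\bar q$ is thus independent of all field differences, and has variance $\alpha\hat k(0)^2+o(1)$. Hence $\langle e^{i\bar q}\rangle=e^{\alpha\hat k(0)^2/2+o(1)}\langle e^{i\vartheta}\rangle$, which gives the first limit in (13).

*Cancellation of the vacuum energy.* On the circle of length $2\beta$ we stop at the same scale $r$. We compare both flows with the one started at $r_0$ from the zero-temperature clusters of diameter at most $r$. For small $\alpha$, clusters of order $n\le n_*$ in this third flow do not wrap around either circle. It therefore gives the same constant per unit time on both.

The initial measures differ in total mass by $O(\lambda/\beta)$ per unit time. Indeed, periodization changes $\Gamma$ by $O(\beta^{-2})$, and the discarded tail of $\Gamma$ has integral $O(1/\beta)$. Each later merger multiplies this error by at most $C\int_0^rz_s\,ds/s\le C$. Thus $\beta(e_\beta-e_{2\beta})=O(\lambda)$, which gives the second limit in (13).

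*Analyticity in $g$.* Each limiting Taylor coefficient is built from finitely many integrals over times and merger scales, followed by a Gaussian average. All covariances are proportional to $g$, so the integrands are analytic in $g$. The fixed-order bounds hold locally uniformly for complex $g$ near $(0,1)$, with ${\rm Re}\,g$ in the exponents. This proves Proposition 1.

### 2.3 Crossover: exact evaluation

We may now compute $\mathcal P$ and $\mathcal S$ using a point scatterer. For $\sigma=0,1$, consider the Coulomb gas on the unit circle,

$$\mathcal Z_\sigma(z)=\sum_{n\ge0}\frac{z^{2n+\sigma}}{n!\,(n+\sigma)!}\oint\frac{\prod_{i<j}|x_i-x_j|^{2g}\prod_{i<j}|y_i-y_j|^{2g}}{\prod_{i,j}|x_i-y_j|^{2g}} .$$

There are $n$ points $x_i$ and $n+\sigma$ points $y_j$, each integrated with normalized measure.

At order $z^l$ and for $g<1/l^2$, the ordinary perturbation series converges to these integrals by dominated convergence. To that order,

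$$\mathcal P=\mathcal Z_1/\mathcal Z_0,\qquad\mathcal S=\mathcal Z_0(z)^2/\mathcal Z_0(2^{1-g}z).\tag{18}$$

For $g<\frac12$, the integrals were evaluated with Jack polynomials in [10, Secs. 2 and 3.1]. Put $\nu=g\sigma$ and $h(y)=\Gamma(y+g)/[\Gamma(g)\Gamma(y+1)]$, where $\Gamma$ now denotes Euler's function. The result is $\mathcal Z_\sigma=z^\sigma D(0)$, with

$$D(y)=\sum_{n\ge0}z^{2n}\!\!\sum_{m_1\ge\dots\ge m_n\ge0}\ \prod_{i=1}^nh(y_i)h(y_i+\nu),\qquad y_i=y+m_i+g(n-i).$$

Separating the terms with $m_n=0$ gives

$$D(y)=D(y+1)+z^2h(y)h(y+\nu)D(y+g),\qquad D(\infty)=1 .\tag{19}$$

This determines $D$ uniquely, because $h(y)h(y+\nu)=O(y^{2g-2})$ is summable.

Following [11], we solve (19) with the equation

$$\Psi''=(p^2+\nu^2)\Psi,\qquad p(u)^2=e^{2u}+\mu^2e^{2gu},\qquad z=2^{g-1}\Gamma(g)\mu .\tag{20}$$

For any $g<1$, define two solutions by

$$\Psi_+\sim\sqrt{\frac\pi{2p}}\,e^{-\int_{-\infty}^up}\quad(u\to+\infty),\qquad\Psi_-\sim\Big(\frac{\mu e^{gu}}{2g}\Big)^\sigma\quad(u\to-\infty).$$

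Let $\mathcal Y_\sigma=\Psi_+\Psi_-'-\Psi_+'\Psi_-$ be their Wronskian.

For $g<\frac12$ we have $e^{a}\Psi_+\sim K_\nu(e^u)$, where $K_\nu$ is the modified Bessel function and $a=\int(p-e^u)\,du\propto z^{1/(1-g)}$. The transform $M(s)=e^a\int e^{su}\Psi_+\,du$ obeys

$$(s^2-\nu^2)M(s)=M(s+2)+\mu^2M(s+2g).$$

With $s=2y+\nu$, the quotient $M(s)/[2^{s-2}\Gamma(y)\Gamma(y+\nu)]$ satisfies (19). It tends to one at infinity because its denominator is the transform of $K_\nu(e^u)$. It therefore equals $D(y)$.

The pole at $y=0$ gives the behavior of $e^a\Psi_+$ as $u\to-\infty$. This is $-uD(0)$ for $\sigma=0$, and $2^{g-1}\Gamma(g)D(0)e^{-gu}$ for $\sigma=1$. Hence $\mathcal Y_\sigma=e^{-a}\mathcal Z_\sigma$. The factor $e^{-a}$ cancels in both ratios (18).

We next show that

$$\mathcal P=\mathcal Y_1/\mathcal Y_0,\qquad\mathcal S=\mathcal Y_0(z)^2/\mathcal Y_0(2^{1-g}z)\tag{21}$$

for all $g<1$ and $z>0$. If the integral in the definition of $\Psi_+$ starts at $0$ instead of $-\infty$, the Liouville–Green integral equation makes $\Psi_+$ jointly analytic in $g$ and small $\mu$. The Volterra equation at $-\infty$ does the same for $\Psi_-$. The change of normalization cancels in the first ratio. It contributes the analytic factor $\exp(-2\int_{-\ln2}^0p\,du)$ to the second.

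Thus every Taylor coefficient on either side of (21) is analytic in $g$, and the two agree for small $g$. They agree throughout $(0,1)$, and analyticity in $z$ gives (21).

Finally, let $z\to\infty$. In the variable $\xi=\int_{-\infty}^up$, the function $\Phi=\sqrt p\,\Psi$ obeys

$$\frac{d^2\Phi}{d\xi^2}=(1+\mathcal V)\Phi,\qquad\mathcal V=\frac{\nu^2+\frac12(p'/p)'-\frac14(p'/p)^2}{p^2}.$$

Since $g\xi\le p\le\xi$, we have $|\mathcal V|\le C/\xi^2$ uniformly in $\mu$. At fixed $\xi$, $p\to g\xi$ and $\mathcal V\to(\sigma^2-\frac14)/\xi^2$. The integral equations for the two solutions then give $\Psi_+\to K_\sigma(\xi)/\sqrt g$ and $\Psi_-\to I_\sigma(\xi)$, together with their derivatives. Therefore $\mathcal Y_\sigma\to\sqrt g$, and

$$\mathcal P(z)\to1,\qquad\mathcal S(z)\to\sqrt g\qquad(z\to\infty).\tag{22}$$

### 2.4 From finite temperature to the ground state

The limits (13) and (22) describe temperatures of order $1/x_0$. They do not exclude depinning at much lower energies for fixed $\lambda$. To exclude it, we first convert them into a bound on the norm (8).

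Let $E$ be the event that the average of $q$ over an interval of length $\beta/2$ is farther than $\delta/2$ from $2\pi\mathbb Z$.

**Proposition 2.** *Suppose that, for some integer $\beta\ge R$, we have $\zeta_\beta^2/\zeta_{2\beta}\le2$ and $\langle\cos\bar q\rangle_\beta\ge1-\epsilon$. Then $\|E\|\le C(\epsilon/\delta^2)^{1/8}$, where $C$ depends only on $g$.*

Let $u$ and $v$ be the averages of $q$ over the two halves of the time circle. Given the configurations at times $0$ and $\beta/2$, they are independent and identically distributed. Hence

$$\Big\langle\cos\frac{u-v}2\Big\rangle\ge\big|\langle e^{i(u+v)/2}\rangle\big|\ge1-\epsilon .$$

Writing $u=\frac{u+v}2+\frac{u-v}2$ gives $\langle1-\cos u\rangle\le4\epsilon$. So $E$ has thermal probability at most $C\epsilon/\delta^2$ in the infinite wire.

We compare with short leads, of length $L=\beta$. Lengthening them to $L'$ multiplies the weight by

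$$G=\exp\Big[-\tfrac12\sum_\pm\big(q_\pm,[K_{L'}-K_L]q_\pm\big)\Big]\le1 .$$

Differentiate $\ln\langle G^s\rangle_L$ with respect to $s$, and use (7) for the interpolating kernel. At any inverse temperature $B$, this gives

$$\langle G\rangle_L\ge\prod_{\omega>0}\tanh^2\kappa L\ge e^{-CB/L},\tag{23}$$

where the product runs over Matsubara frequencies. At $B=\beta$, a Hubbard–Stratonovich transformation and (7) also give

$$\langle G^{-1}\rangle_L\le\prod_{\omega>0}(2-\coth\kappa L)^{-2}\le C .$$

These bounds have three consequences.

1. By the Schwarz inequality with $L'=\infty$, $\langle E\rangle_L^2\le\langle EG\rangle_L\langle G^{-1}\rangle_L\le C\epsilon/\delta^2$.
2. By (8) and (23), $\|E\|\le C\|E\|_{I,L}$.
3. The short wire satisfies $Z_\beta^2/Z_{2\beta}\le C$.

For the last statement, note that by (23), shortening the leads changes $\zeta_\beta$ and $\zeta_{2\beta}$ only by bounded factors. For the clean short wire, the ratio equals $\sqrt{4\pi\mathcal M/\beta}\prod_l\coth(\beta\omega_l/2)$. This is bounded, because the total mass $\mathcal M$ is of order $\beta$ and the normal modes satisfy $\omega_l\ge l/2\beta$.

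It remains to bound $\|E\|_{I,L}$. The operator norm of $T_E$ is at most the Hilbert–Schmidt norm of its kernel summed over shifts by $2\pi\mathbb Z$. Apply the Schwarz inequality to this sum with the weight $1+\Delta^2$, where $\Delta$ is the displacement of the center of mass during $I$. We obtain

$$\|T_E\|_{\rm op}^2\le CZ_\beta\,\langle(1+\Delta^2)E\rangle_L .$$

Equation (5) gives $\langle\Delta^4\rangle_L\le C$. Moreover, $e^{\beta E_0}\le Z_\beta/Z_{2\beta}$. Hence $\|E\|_{I,L}^2\le C\langle E\rangle_L^{1/2}$, which proves Proposition 2.

### 2.5 Long times: suppression of phase slips

This subsection uses only the norm properties of Sec. 1.2. We take the length of the interval in $E$ as the unit of time.

Put $\delta_n=\delta\,(n+1)/(n+2)$. On an interval of length $2^{n+1}$, let $B_n$ be the event that the averages of $q$ over the two halves are not both within $\delta_n$ of one common multiple of $2\pi$. Let $p_n=\|B_n\|$.

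**Proposition 3.** *Let $g<1$ and $\gamma=(1/g-1)/3$. For all sufficiently small $\delta,p>0$ there is $\epsilon'(g,\delta,p)>0$ such that $\|E\|\le\epsilon'$ implies*

$$p_n\le\min(p,2^{-\gamma n})\qquad\text{for all }n\ge0 .\tag{24}$$

*Initial scales.* Slide a unit window across $[0,2]$ in $l$ equal steps. If $B_0$ occurs, then either $E$ occurs at one of the positions, or two successive averages differ by more than $1$. The test function for such a difference has $\mathcal E\le Cl^{-2}\ln l$. By (10),

$$p_0\le(l+1)\|E\|+2l\,e^{-l^2/(C\ln l)} .$$

Thus $p_0$ can be made arbitrarily small. Since $p_n\le2^{n+1}p_0$, we obtain (24) up to any prescribed $n_0$.

*Induction step.* Let $n>n_0$. For a small constant $\alpha$, put $m=\lceil\alpha n\rceil$, $M=2^m$ and $n'=n-m$. Divide the interval into $2M$ cells of length $2^{n'}$.

Say that a *phase slip* occurs if, for some odd multiple $c$ of $\pi$, one cell has average at most $c-1$ and another has average at least $c+1$.

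Suppose there is no phase slip, and $B_{n'}$ does not occur on two disjoint pairs of adjacent cells. Then all but at most two cells have averages within $\delta_{n'}$ of one multiple of $2\pi$. The exceptional cells are within $\pi+1$ of that multiple. The two half averages are therefore within $\delta_{n'}+9/M$ of it, and this is at most $\delta_n$ for large $n$. By (9),

$$p_n\le(2Mp_{n'})^2+\|\text{phase slip}\| .\tag{25}$$

*Locating the phase slip.* Assume that the lower cell comes first; the other case is symmetric. Let $[t_1,t_2]$ be the smallest interval containing both cells. Choose an integer $t_*\in[t_1,t_2]$ minimizing

$$S(t)=\int^t\big(q(t')-c\big)\,dt'.$$

The minimum lies at least $2^{n'}$ below both $S(t_1)$ and $S(t_2)$.

If $t_*$ is within $2^{n'}/M$ of an endpoint, two intervals with integer endpoints have averages differing by more than $M$. There are at most $C2^{4n}$ such pairs, each with $\mathcal E\le Cn$. By (10), this event has norm smaller than any power of $2^{-n}$.

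Otherwise, place the origin at $t_*$ and set $S(0)=0$. Fix a large $\Lambda=2^h$, and let $J=\lfloor(n-2m)/h\rfloor$. Then $S\ge0$ at all integers in $[-\Lambda^J,\Lambda^J]$. Consider

$$\Sigma=\sum_{j=0}^{J-1}\sum_{i=1}^{\Lambda-1}\frac{S(i\Lambda^j)+S(-i\Lambda^j)}{i^2\Lambda^j}.\tag{26}$$

The constant $c$ cancels, so $\Sigma=q(f)$ for a fixed odd function $f$. This function is a discrete version of the kernel $1/t$.

*Lower bound on $\Sigma$.* There are $2J$ shells, namely the intervals $[\Lambda^j,\Lambda^{j+1}]$ and their mirror images. Divide each into pieces of length $\Lambda^j$. Call a shell *clean* if $B_{hj}$ occurs on no adjacent pair of its pieces.

In a clean shell, all piece averages lie on the same side of $c$, at distance at least $\pi-\delta$. Since $S\ge0$ at both ends of the shell, either

$$S(\pm i\Lambda^j)\ge(\pi-\delta)(i-1)\Lambda^j\quad\text{for all }i,$$

or the same holds with $\Lambda-i$ in place of $i-1$. In both cases the shell contributes at least $(\pi-\delta)(\ln\Lambda-2)$ to $\Sigma$.

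By the choice of $t_*$, every other shell contributes a nonnegative amount, whatever the field does there. If at most $2\alpha J$ shells are unclean, then

$$\Sigma\ge2J(1-\alpha)(\pi-\delta)(\ln\Lambda-2).\tag{27}$$

*Gaussian cost.* On $[-\Lambda^J,\Lambda^J]$, only the frequencies $\omega=\pi l/2\Lambda^J$ with odd $l$ contribute to (10). The corresponding transform is

$$\hat f(\omega)=\sum_{j<J}\varphi(\omega\Lambda^j),\qquad\varphi(u)=\frac2u\sum_{i<\Lambda}\frac{1-\cos iu}{i^2}.$$

The infinite sum over $i$ equals $\pi u/2-u^2/4$ on $[0,2\pi]$. Hence $0\le\varphi(u)\le\min(\pi,\Lambda u,5/u)$.

If $u=\omega\Lambda^j\in(1/\Lambda,1]$, it follows that $\hat f\le\pi+2u+10/(\Lambda u)$. If $\omega>1$, then $\hat f\le10/\omega$. Summing with weight $1/l$ gives

$$\mathcal E(f)\le J\,(2\pi^2g\ln\Lambda+C),\tag{28}$$

where $C$ is a numerical constant.

By (10) and (28), the event (27) has norm at most $\Lambda^{-J(1-o(1))/g}$, where $o(1)\to0$ as $\alpha,\delta\to0$ and $\Lambda\to\infty$. Now $\Lambda^J\ge C^{-1}2^{(1-2\alpha)n}$ and $1/g=1+3\gamma$. We can therefore fix $\alpha$ and $\Lambda$ so that, for small $\delta$, this norm is at most $C2^{-(1+2\gamma)n}$. We also require $2\alpha(1+\gamma)<\gamma$.

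*Entropy.* By the induction hypothesis, the event that a given shell is unclean has norm at most $\Lambda p$. The shells are disjoint. By (9), the event that more than $2\alpha J$ of them are unclean has norm at most $4^J(\Lambda p)^{2\alpha J}$. For small $p$, this is also at most $C2^{-(1+2\gamma)n}$.

There are at most $2^{n+1}$ choices of $t_*$. Thus $\|\text{phase slip}\|\le C2^{-2\gamma n}$. By our choice of $\alpha$, the first term in (25) is $o(2^{-\gamma n})$. For large $n_0$ we obtain $p_n\le2^{-\gamma n}\le p$, which proves Proposition 3.

The threshold $g=1$ has a simple origin. A phase slip within a time $T$ has about $T$ possible positions and costs a factor $T^{-1/g}$, whatever the scatterer.

### 2.6 Asymptotic decay

Choose $\delta$ and then $p$ small. By (22), we can choose $z$ so large that $\mathcal S(z)<2$ and $\mathcal P(z)$ is as close to one as Propositions 2 and 3 require. By Proposition 1, their hypotheses hold for all small $\lambda$, at an integer $\beta\le C(g,\delta,p)\,x_0$. Thus (24) holds with time unit $\beta/2$.

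In the ground state, $q$ has stationary increments. By (7),

$$\langle q(f)^2\rangle=\int|\hat f|^2\varrho(\omega)\,d\omega\quad\text{when }\int f=0,\qquad0\le\varrho(\omega)\le g/|\omega| .$$

Let $q_n$ be the average of $q$ over the first $2^n$ time units. The multiples of $2\pi$ nearest to $q_n$ and $q_{n+1}$ coincide unless $B_n$ occurs. Their difference has a bounded fourth moment, by (7). Hence, for small $p$,

$$\langle(q_n-q_0)^2\rangle^{1/2}\le2\delta+C\sum_jp_j^{1/4}\le3\delta .$$

Letting $n\to\infty$ and using Fatou's lemma gives

$$\int_{|\omega|\le2/\beta}\varrho(\omega)\,d\omega\le10\,\delta^2 .\tag{29}$$

The infrared divergence of the clean wire has disappeared.

Consequently, $q_n$ and $q(f_x)$ converge in mean square to the same variable $q_\infty$. Since $p_n\to0$, this variable lies within $\delta$ of $2\pi\mathbb Z$ with probability one. Moreover,

$$\big\langle(q(f_x)-q_\infty)^2\big\rangle\le10\,\delta^2+2g\int_{2/\beta}^\infty e^{-2\kappa(x-R)}\frac{d\omega}\omega .\tag{30}$$

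The last term is small when $x/\beta$ is large.

The pinning function involves $q_+=q+Q$, so we must also control $Q$. For $|j|\le R$, the kernel $\langle\phi_j(t)Q(0)\rangle_0$ is the Green function of a chain clamped at the origin. It has a fixed sign, and its time integral is $2\pi gj$. Completing the square in the path integral gives

$$\langle e^{Q(f)}\rangle\le\exp\Big[\tfrac12\langle Q(f)^2\rangle_0+C\lambda\|f\|_1\Big],$$

because $U$ has a bounded gradient. Also $\langle Q(f)^2\rangle_0\le2\pi gR\|f\|_2^2$. It follows that

$$\langle Q(f_x)^2\rangle\le C\big[\lambda^2+1/(x-R)\big].\tag{31}$$

Since $Q$ is stationary with finite variance, $Q(f_x)$ converges in mean square as $x\to\infty$. Thus $P_\infty$ exists, and (30) and (31) give (12). This completes the proof of the theorem.

The same estimates apply to higher harmonics, since $\langle e^{in\phi_x}\rangle=W(x)^{n^2}\langle e^{inq_+(f_x)}\rangle$. For each fixed $n$ and small $\lambda$, the $2nk_F$ component decays as $x^{-n^2g}$, again with nearly the hard-wall amplitude.

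For the point scatterer $U=-\cos\phi_0$, Ginibre's inequality [7] makes $\langle\cos\phi_x\rangle$ nondecreasing in $\lambda$. The theorem then gives $P_\infty=1$ at every $\lambda>0$. It therefore contains the asymptotic law of [2] and fixes its amplitude.

### 2.7 High barriers and resonances

Proposition 3 does not require a weak scatterer. It also applies to $q_+$ alone, for which (10) holds with $2g$ in place of $g$. This gives a second result.

*Let $g<\frac12$ and $U=\sum_jV_j\cos(\phi_j+\eta_j)$, with $V_R\ne0$. For every $\varepsilon>0$ and all sufficiently large $\lambda$, the limit $P_\infty$ exists and $|P_\infty|\ge1-\varepsilon$, uniformly in the phases $\eta_j$.*

To prove it, add a constant to $U$ and shift the field so that $\min U=0$ and $U\ge|V_R|(1-\cos q_+)$. As a trial state, multiply the clean ground state by a smooth periodic function of $\phi_{-R},\dots,\phi_R$ supported where $U\le\epsilon$. This shows that $E_0$ exceeds the clean energy by at most $\lambda\epsilon+C_\epsilon$, uniformly in $L$ and in the phases. On a unit interval, therefore,

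$$\Big\|\int U\,dt>2\epsilon\Big\|\le e^{C_\epsilon-\lambda\epsilon}.$$

Consider next the event that, for some $j$, an increment of $q_+$ over a dyadic subinterval of length $2^{-j}$ exceeds $A'2^{-j/4}$ in absolute value. By (5) and (8), its norm is at most $\sum_j2^{j+1}\exp(-A'^22^{j/2}/C)$. This is small for large $A'$, uniformly in $\lambda$.

Outside these two events, $q_+$ has a bounded Hölder constant and $\int(1-\cos q_+)\,dt\le2\epsilon/|V_R|$. For small $\epsilon$, it then stays within $\delta/2$ of one multiple of $2\pi$. Choosing $A'$, $\epsilon$ and $\lambda$ in this order makes $\|E\|$, now defined with $q_+$, as small as required. Proposition 3 and Eqs. (29) and (30), applied to $q_+$, prove the claim.

In particular, a high double barrier with $g<\frac12$ produces the $x^{-g}$ law even exactly on resonance. The resonant $x^{-2g}$ law, derived in [2] for weak barriers and $g>\frac12$, does not extend to this regime. This agrees with the suppression of resonant tunneling predicted in [1].

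## 3. CONCLUDING REMARKS

Within the bosonized model, and for every repulsive interaction, a weak scatterer with nonzero backscattering amplitude acts at long distances almost as a hard wall. To leading order, its shape enters only through the complex number $b$. The modulus of $b$ sets the crossover length, and its phase sets the position of the density wave.

Integrability is needed only to evaluate two numbers at one temperature. The passage to arbitrarily long distances, in Propositions 2 and 3, holds for any scatterer of any strength. It gives a sufficient condition for pinning in terms of finite-temperature quantities.

Several questions remain open. We have no explicit value for $\lambda_0$. For a general scatterer we have shown that $|P_\infty|\to1$ as $\lambda\to0$, but not that $|P_\infty|=1$ at fixed $\lambda$. Extended scatterers of intermediate strength are not covered, and there one expects resonances at which the $x^{-g}$ law fails. Spin and unscreened Coulomb interactions are natural next cases.
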